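\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pto}{\stackrel{\Pr}{\to}}
\newcommand{\dto}{\stackrel{d}{\to}}
\renewcommand{\hat}{\widehat}

\begin{document}
\title[Replication variance estimation under general designs]{Replication variance estimation for quantiles and convex M-estimators under general sampling designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replicate weights are constructed to give correct variances for weighted totals, but they are routinely applied to medians, poverty rates and regression quantiles. This paper justifies the practice without reference to a particular sampling design or resampling method. We assume a second moment bound for totals, and allow any nonnegative replicate weights that satisfy a Lindeberg condition. For a regular, possibly nonsmooth, convex M-estimator of dimension $p$, we show that the replication variance estimator is consistent if and only if it is consistent for the total of the scores, provided that the multipliers in the variance formula sum to $o(n^{1/(p+1)})$. The exponent is sharp for every $p$. For quantiles the threshold is thus $\sqrt n$, and it improves to $n/\log^{2}n$ when the design satisfies Bernstein's inequality. Finally, we show that any positive semidefinite variance estimator with suitably bounded diagonal can be reproduced exactly by one set of nonnegative replicate weights that is valid for all of these statistics.
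\end{abstract}

\maketitle

\section{Introduction}

Many large surveys are released with a set of replicate weights. The user recomputes an estimate $\hat\theta$ with each set of weights, obtains $\hat\theta_{1},\dots,\hat\theta_{R}$, and reports the variance estimate
\begin{equation}
\hat V=\sum_{r=1}^{R}c_{r}(\hat\theta_{r}-\hat\theta)(\hat\theta_{r}-\hat\theta)',
\label{vhat}
\end{equation}
where the multipliers $c_{r}>0$ are supplied by the agency. The weights are chosen so that (\ref{vhat}) is a good variance estimator when $\hat\theta$ is a weighted total. Its use for smooth functions of totals is then justified by a Taylor expansion \citep{KR81}.

Suppose, however, that $\hat\theta$ is a median. There is no Taylor expansion, and being right for totals is not enough: the delete-one jackknife is right for totals and inconsistent for the median \citep{E82}. Positive results have therefore been obtained one method and one design at a time. For stratified multistage samples whose primary units are treated as independent draws, \citet{SW92} covered balanced repeated replication, \citet{SR94} low income proportions, \citet{SC98} the bootstrap, and \citet{RS99} Fay's modification of balanced repeated replication.

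Meanwhile, methods have been devised that match the variance of a total under general unequal probability designs. Examples are the generalized replication of \citet{F84,F89}, the direct bootstrap of \citet{AT11} and the generalized bootstrap of \citet{BP12}; see \citet{MHL16} for a review. Whether such weights give consistent variance estimates for quantiles has, to our knowledge, remained open. The available theory for general designs changes the estimator by inserting a kernel smoother \citep{WO11,YK17}. Other work develops special resampling schemes for high entropy designs \citep{CM15,ML24}. Neither applies to a user who has only the published weights and formula (\ref{vhat}).

Our first aim is to answer this question for all designs and methods at once. The key quantity is the sum of the multipliers, $\sum_{r}c_{r}$. Let $n$ be the effective sample size, and suppose that totals obey the usual variance bound of order $n^{-1}$. Consider any regular convex M-estimator of dimension $p$. In its simplest form, our main result says that if the replicate weights are nonnegative and
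\begin{equation}
\sum_{r}c_{r}=o(n^{1/(p+1)}),\qquad n\min_{r}c_{r}\to\infty,
\label{simple}
\end{equation}
then $\hat V$ agrees, up to $o_{\Pr}(n^{-1})$, with the replication variance estimator of the linearized statistic. We need no independence, no central limit theorem for the design and no inclusion probabilities beyond the second order. The replicates need not be random. The second condition in (\ref{simple}) can be relaxed to a Lindeberg condition, which admits the ideal bootstrap with exponentially many replicates.

Our second aim is to find the limits of this statement. We show that the exponent $1/(p+1)$ cannot be improved for any $p$, and that the Lindeberg condition cannot be dropped. For $p=1$ the counterexample is an equal probability design of fixed size, under which Fay's method with factors $1\pm n^{-1/4}$ misses at least half of the variance of the median. In the other direction, we show how to turn a given variance estimator for totals into nonnegative replicate weights that satisfy (\ref{simple}) for every $p$.

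The difficulty is that (\ref{vhat}) is a second moment over a growing number of replicates, so that a Bahadur representation for each replicate does not suffice. We examine each replicate on a grid whose mesh is proportional to its own distance from $\hat\theta$. Convexity extends an approximation from the grid to the estimates themselves, in the spirit of \citet{P91} and \citet{HP93}. Errors on the grids are linear statistics, and can be summed over replicates by the variance bound for totals. Both estimates are expanded around the same quantity, so that their common error cancels in $\hat\theta_{r}-\hat\theta$. \citet{GK14} use a cancellation of this kind for the incidental parameters bias in panel regression.

Section \ref{sec: setup} describes the framework. Section \ref{sec: main} contains the main result and the counterexamples. Section \ref{sec: inference} treats inference, poverty measures and the construction of weights, and Section \ref{sec: conclusion} summarizes what is left open. Proofs are in the Appendix.

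{\bf Notation}: For a measure $Q$ we write $Qf=\int f\,dQ$. The Euclidean and operator norms are denoted by $|\cdot|$, and $B(\delta)$ is the closed ball of radius $\delta$ around the parameter $\theta_{0}$. The constant $K\geq1$ does not depend on $n$.

{\bf Note on asymptotics}: The dimension $p$ is fixed. The population, the design, the loss function and the replicates may all change with $n$, and limits are taken as $n\to\infty$.

\section{Replication variance estimators}
\label{sec: setup}

Let $P$ be a nonrandom probability measure, which represents the population. Let $\hat P,\hat P_{1},\dots,\hat P_{R}$ be random finite {\em nonnegative} measures, which represent the weighted sample and its replicates. In a survey of a population of $N$ units, $Pf=N^{-1}\sum_{i=1}^{N}f_{i}$ and $\hat Pf=\sum_{i\in s}w_{i}f_{i}$. Here $s$ is the sample and $w_{i}$ is the survey weight divided by $N$, and $\hat P_{r}$ uses the $r$-th replicate weights instead. Both $R$ and the $c_{r}$ may be random. Put
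\[
\G=\hat P-P,\qquad \D_{r}=\hat P_{r}-\hat P .
\]
The replication variance estimator of $\hat Pf$ is $\sum_{r}c_{r}(\D_{r}f)^{2}$.

Let $m_{\theta}$ be a loss that is convex in $\theta\in\R^{p}$, and let $\psi_{\theta}$ be a selection of its subgradient, both integrable under the measures above. The estimators $\hat\theta$ and $\hat\theta_{r}$ are any measurable minimizers of $\hat Pm_{\theta}$ and $\hat P_{r}m_{\theta}$ over a nonrandom closed convex set $\Theta$, which may be $\R^{p}$. If a minimum is not attained, any point of $\Theta$ may be used. Quantile regression at level $\alpha$ has $\psi_{\theta}=x(1\{y\leq x'\theta\}-\alpha)$, and $x=1$ gives the weighted quantile.

The multipliers of some common methods are as follows.
\begin{center}
\begin{tabular}{l|c|c}
\hline
Method & $c_{r}$ & $\sum_{r}c_{r}$\\
\hline
Bootstrap; balanced half-samples & $1/R$ & $1$\\
Fay's method with factors $1\pm\varepsilon$ & $1/(\varepsilon^{2}R)$ & $\varepsilon^{-2}$\\
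Successive difference replication & $4/R$ & $4$\\
Delete-a-group jackknife & $(R-1)/R$ & $R-1$\\
Delete-$d$ jackknife & $(n-d)/(dR)$ & $(n-d)/d$\\
\hline
\end{tabular}
\end{center}
For the ideal bootstrap, $r$ runs over all possible resamples and $c_{r}$ is the probability of the $r$-th one.

What we shall require of the design and of the replicates is essentially that, for every nonrandom $f$,
\begin{equation}
\E[(\G f)^{2}]\leq \frac{K\,Pf^{2}}{n},\qquad \E\Big[\sum_{r}c_{r}(\D_{r}f)^{2}\Big]\leq \frac{K\,Pf^{2}}{n}.
\label{second}
\end{equation}
If the replication estimator is unbiased for the variance of a total, the second bound follows from the first. Three examples illustrate the scope of (\ref{second}).

{\em Example 1}. Sampling without replacement. Let $w_{i}=1/(N\pi_{i})$, and suppose that the inclusion probabilities satisfy $\pi_{i}\geq n/(KN)$ and $\sum_{j\neq i}|\pi_{ij}-\pi_{i}\pi_{j}|\leq K\pi_{i}$ for all $i$. Then
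\[
\E[(\G f)^{2}]\leq\frac{K+1}{N^{2}}\sum_{i}\frac{f_{i}^{2}}{\pi_{i}}\leq\frac{K(K+1)Pf^{2}}{n}.
\]
The condition on $\pi_{ij}$ holds for Poisson sampling. It also holds for every fixed size design with $\pi_{ij}\leq\pi_{i}\pi_{j}$ for $i\neq j$, since the sum is then $\pi_{i}(1-\pi_{i})$.

{\em Example 2}. Stratified multistage sampling. Suppose that $n$ primary units are drawn independently, that $\hat P$ is unbiased, and that the weights within each sampled primary unit sum to at most $K/n$. By the Cauchy--Schwarz inequality within primary units, the first bound in (\ref{second}) holds whatever the cluster sizes and the later stages of sampling.

{\em Example 3}. Time series. Let $\hat P$ be the empirical measure of a stationary sequence with marginal law $P$ and summable $\rho$-mixing coefficients. The mean of $f$ over $\ell$ consecutive observations has variance $O(Pf^{2}/\ell)$. This gives the first bound in (\ref{second}), and also the second for the circular block bootstrap with any block length dividing $n$.

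\section{Asymptotic properties of the replicate estimates}
\label{sec: main}

We work under the following conditions.

\begin{description}
\item[(A1)] There are events $\Omega_{n}$ with $\Pr(\Omega_{n})\to1$ such that, for every $f\in L^{2}(P)$,
\[
\E\Big[1_{\Omega_{n}}\Big\{(\G f)^{2}+\sum_{r}c_{r}(\D_{r}f)^{2}\Big\}\Big]\leq K\,Pf^{2}/n .
\]
\item[(A2)] There are a point $\theta_{0}$, a fixed $\delta_{0}>0$ with $B(\delta_{0})\subset\Theta$, a symmetric matrix $A$ with eigenvalues in $[1/K,K]$, numbers $b_{n}\geq0$, and nondecreasing functions $\omega_{n}$ with $\lim_{\delta\downarrow0}\limsup_{n}\omega_{n}(\delta)=0$, such that $|P\psi_{\theta_{0}}|\leq b_{n}$ and $P|\psi_{\theta_{0}}|^{2}\leq K$. Moreover, for $\delta\leq\delta_{0}$ and $\theta,\vartheta\in B(\delta)$,
\begin{align}
|P(\psi_{\theta}-\psi_{\vartheta})-A(\theta-\vartheta)|&\leq\omega_{n}(\delta)|\theta-\vartheta|+b_{n},\label{mean}\\
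P|\psi_{\theta}-\psi_{\vartheta}|^{2}&\leq K(|\theta-\vartheta|+b_{n}).\label{var}
\end{align}
\item[(A3)] On $\Omega_{n}$ we have $\sum_{r}c_{r}\leq\kappa_{n}$, where $\kappa_{n}\geq1$ is nonrandom and $n\kappa_{n}b_{n}^{2}\to0$. In addition, one of the following holds.
\begin{enumerate}
\item[(a)] $\kappa_{n}^{p+1}=o(n)$.
\item[(b)] $\kappa_{n}^{p}=o(n)$, $\kappa_{n}\log^{2}n=o(n)$, $|\psi_{\theta}|\leq K$ for $\theta\in B(\delta_{0})$, and for all bounded $f$ and $z>0$,
\[
\Pr(\{|\G f|>z\}\cap\Omega_{n})\leq K\exp\Big\{-\frac{nz^{2}}{K(Pf^{2}+\|f\|_{\infty}z)}\Big\}.
\]
\end{enumerate}
\item[(A4)] Let $d_{n}\leq\infty$ be the diameter of $\Theta$, and put $\infty\cdot0=0$. For every $\delta>0$ and every nonrandom sequence $\theta_{n}\in B(\delta_{0})$,
\[
n\sum_{r}c_{r}\big(d_{n}^{2}+|\D_{r}\psi_{\theta_{n}}|^{2}\big)1\{|\D_{r}\psi_{\theta_{n}}|>\delta\}\pto0 .
\]
\end{description}

Condition (A1) is (\ref{second}), required only outside a negligible event. We apply it only to the coordinates of $\psi_{\theta}$ and $\psi_{\theta}-\psi_{\vartheta}$.

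Condition (A2) concerns the population alone, and $b_{n}$ allows for its discreteness. For a quantile it says that the population distribution function $F_{N}$ is locally almost linear with slope $A$. Suppose that the $N\geq n$ population values are independent draws from a law $F$ whose density is continuous and positive at the quantile. With probability tending to one, Bernstein's inequality and a union bound give
\[
|F_{N}(I)-F(I)|\leq C\{(F(I)\log N/N)^{1/2}+\log N/N\}
\]
for all intervals $I$. Hence (A2) holds with $b_{n}=g_{n}\log n/n$ for any $g_{n}\to\infty$. For slowly growing $g_{n}$, the requirement $n\kappa_{n}b_{n}^{2}\to0$ then follows from either (a) or (b).

Condition (A3) prevents the replicates from being too close to the sample, since a typical replicate moves the estimate by about $(n\sum_{r}c_{r})^{-1/2}$. The Bernstein inequality in (b) holds in Example 2. It holds in Example 1 if the inclusion indicators are negatively associated \citep{JP83}, as is seen by treating the positive and negative parts of $f$ separately.

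Condition (A4) prevents a few replicates from being too far away. It holds for every $\Theta$ if $\max_{r}|\D_{r}\psi_{\theta_{n}}|\pto0$. By (A1) and (A2),
\[
\max_{r}|\D_{r}\psi_{\theta_{n}}|^{2}\leq\frac{\sum_{r}c_{r}|\D_{r}\psi_{\theta_{n}}|^{2}}{\min_{r}c_{r}}=\frac{O_{\Pr}(1)}{n\min_{r}c_{r}},
\]
so {\em (A4) is automatic when $n\min_{r}c_{r}\pto\infty$}. This covers every method in the table with $R=o(n)$ and $\sum_{r}c_{r}\geq1$. When $d_{n}=O(1)$, another sufficient condition is $n\sum_{r}c_{r}|\D_{r}\psi_{\theta_{n}}|^{4}\pto0$, which suits the ideal bootstrap.

Let
\[
\hat\Sigma=\sum_{r}c_{r}(\D_{r}\psi_{\theta_{0}})(\D_{r}\psi_{\theta_{0}})'
\]
be the replication variance estimator for the total of the scores. The following is our main result.

\begin{proposition}
\label{prop: main}
Under conditions (A1)--(A4), $\hat\theta-\theta_{0}=-A^{-1}\G\psi_{\theta_{0}}+o_{\Pr}(n^{-1/2})$, and
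\begin{equation}
n\sum_{r}c_{r}\big|\hat\theta_{r}-\hat\theta+A^{-1}\D_{r}\psi_{\theta_{0}}\big|^{2}\pto0 .
\label{rep}
\end{equation}
In particular, $\hat V=A^{-1}\hat\Sigma A^{-1}+o_{\Pr}(n^{-1})$.
\end{proposition}

The replicate estimates are not trimmed, and the parameter space may be unbounded. Since (\ref{rep}) is a statement about a weighted sum of squares, the last conclusion also holds if the replicates in both $\hat V$ and $\hat\Sigma$ are centered at their weighted mean.

We next show that (A3)(a) is sharp and that (A4) is needed. In each example the replicates give the correct variance for the total of the scores.

\begin{proposition}
\label{prop: sharp}
\begin{enumerate}
\item[(i)] Let $p\geq1$ and $\liminf_{n}\kappa_{n}^{p+1}/n>0$. There is a median regression problem with $\E[\hat Pf]=Pf$ and $\sum_{r}c_{r}=\kappa_{n}$ that satisfies (A1), (A4), and (A2) with $b_{n}=0$, and has the following property. For a constant $\lambda\in(0,1/2]$ and all large $n$,
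\[
\Var(\hat\theta)=A^{-1}\hat\Sigma A^{-1}=I/n,
\]
while $n\hat V$ equals $(1+\lambda)^{-2}I$ or $(1-\lambda)^{-2}I$, each with probability $1/2$.
\item[(ii)] Let $c>0$, let $n$ be odd, and consider the median of the population $y_{i}=i/(2n)$, $1\leq i\leq2n$. There are a design of fixed size $n$ with all $\pi_{i}=1/2$, and replicate weights $(1\pm\varepsilon)/n$ with $\sum_{r}c_{r}=\varepsilon^{-2}=c\sqrt n$, such that (A1), (A4), and (A2) with $b_{n}=1/(2n)$ hold, and
\[
\sqrt n(\hat\theta-\theta_{0})\dto N(0,1/4),\qquad n\hat\Sigma=1/4,\qquad \Pr(n\hat V\leq1/8)\to1 .
\]
\item[(iii)] Let $n$ be a power of two. Group $n$ independent uniform variables on $(0,1)$ into strata of size two, and list the smaller value in each stratum first. Use the balanced half-samples given by the Sylvester Hadamard matrix of order $n/2$. For the median, (A1)--(A3) hold and $n\hat\Sigma\pto1/4$, but $n\hat V\pto13/8-\sqrt2$.
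\end{enumerate}
\end{proposition}

In (i) and (ii), the sample is distorted in a small neighborhood of $\hat\theta$. The location of this neighborhood is random, so the distortion is too weak to violate the variance bound for any fixed total. Yet it is all that the replicates see.

\begin{remark}[Relation with \citet{SW92} and \citet{RS99}]
These papers use the independence of primary units and the specific form of the replicates. In the setting of Example 2, Proposition \ref{prop: main} covers arbitrary replicates satisfying (A1) and (A4), and regression quantiles as well as quantiles. For a quantile, it allows the factor in Fay's method to shrink as long as $\varepsilon\sqrt n/\log n\to\infty$. Without independence, it requires $\varepsilon n^{1/4}\to\infty$, and Proposition \ref{prop: sharp}(ii) shows that this is the correct order.
\end{remark}

\begin{remark}[Relation with the delete-$d$ jackknife]
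For independent data, \citet{SW89} proved consistency of the delete-$d$ jackknife for quantiles when $\sqrt n/d\to0$. In our notation this is $\kappa_{n}=o(\sqrt n)$. The same threshold thus governs every method and every design satisfying (A1). The failure of the delete-one jackknife, which has $\kappa_{n}=n-1$, shows that for $p=1$ the range in (A3)(b) is optimal up to the factor $\log^{2}n$.
\end{remark}

\begin{remark}[Relation with bootstrap moment consistency]
Consistency of a bootstrap distribution does not imply consistency of its variance \citep{HL21}. Moment consistency for M-estimators was proved by \citet{K11} and \citet{C15} for independent data, and by \citet{H17} for quantile regression with independent clusters. Their arguments rest on maximal inequalities for empirical processes. These need not hold under (A1), and we use convexity in their place.
\end{remark}

\section{Inference}
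\label{sec: inference}

\subsection{Standard errors and Wald statistics}

Proposition \ref{prop: main} reduces inference on $\theta_{0}$ to inference on a total.

\begin{corollary}
\label{cor: wald}
Assume (A1)--(A4), and let $\Sigma_{n}$ be nonrandom covariance matrices such that the eigenvalues of $n\Sigma_{n}$ lie in $[1/K,K]$. Then
\[
n(\hat V-A^{-1}\Sigma_{n}A^{-1})\pto0\quad\text{if and only if}\quad n(\hat\Sigma-\Sigma_{n})\pto0 .
\]
If these hold and $\Sigma_{n}^{-1/2}\G\psi_{\theta_{0}}\dto N(0,I)$, then $(\hat\theta-\theta_{0})'\hat V^{-1}(\hat\theta-\theta_{0})\dto\chi_{p}^{2}$.
\end{corollary}

This is immediate from Proposition \ref{prop: main} and Slutsky's lemma. Note that the proposition itself does not ask $\hat\Sigma$ to be consistent. If the weights are conservative for totals, then they are equally conservative for $\hat\theta$.

\subsection{Totals evaluated at an estimated quantile}

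Poverty and inequality measures often involve a total that depends discontinuously on $\hat\theta$. Let $\varphi_{\theta}$ take values in $\R^{p}$ and be monotone, that is, $(\varphi_{\theta}-\varphi_{\vartheta})'(\theta-\vartheta)\geq0$. Put $\hat H=\hat P\varphi_{\hat\theta}$ and $\hat H_{r}=\hat P_{r}\varphi_{\hat\theta_{r}}$.

\begin{proposition}
\label{prop: poverty}
Assume (A1)--(A3) and $n\min_{r}c_{r}\pto\infty$. Suppose that $P|\varphi_{\theta_{0}}|^{2}\leq K$, and that $\varphi$ satisfies (\ref{mean}) and (\ref{var}) with $A$ replaced by a matrix $A_{\varphi}$ of norm at most $K$. In case (A3)(b), suppose also that $|\varphi_{\theta}|\leq K$ on $B(\delta_{0})$. Let $\xi=\varphi_{\theta_{0}}-A_{\varphi}A^{-1}\psi_{\theta_{0}}$. Then
\[
\hat H-P\varphi_{\theta_{0}}=\G\xi+o_{\Pr}(n^{-1/2}),\qquad n\sum_{r}c_{r}|\hat H_{r}-\hat H-\D_{r}\xi|^{2}\pto0 .
\]
\end{proposition}

Under these conditions $\max_{r}|\hat H_{r}-\hat H|\pto0$, and the same is true of the replicates of $\hat\theta$ and of any total with bounded $Pf^{2}$. A Taylor expansion therefore extends the conclusion to smooth functions of finitely many such statistics. With $\varphi_{\theta}=1\{y\leq0.6\,\theta\}$ and $\hat\theta$ the median, we obtain the at-risk-of-poverty rate. With $\varphi_{\theta}=y1\{y\leq\theta\}$ for incomes $y\geq0$, we obtain Lorenz ordinates and the quintile share ratio. Each quantile solves its own scalar problem, so the threshold for $p=1$ applies.

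\subsection{Replicate weights for a given variance estimator}

Suppose that an agency has chosen a variance estimator for totals,
\[
\hat v(f)=\sum_{i,j\in s}Q_{ij}f_{i}f_{j},
\]
where $Q$ is positive semidefinite. \citet{F84,F89} showed how to reproduce $\hat v$ by combining a factorization of $Q$ with a Hadamard matrix. The perturbations must be shrunk to keep the weights nonnegative, and shrinking increases $\sum_{r}c_{r}$. We insert random signs into Fay's construction, which makes a logarithmic shrinkage sufficient.

Let $R$ be the smallest power of two that is at least the sample size $|s|$, and let $(H_{rk})$ be a Hadamard matrix of order $R$. Write $Q=SS'$ with $S$ of size $|s|\times R$. Draw independent fair signs $\sigma_{1},\dots,\sigma_{R}$, and set
\begin{equation}
w_{i}^{(r)}=w_{i}+\varepsilon\sum_{k=1}^{R}S_{ik}\sigma_{k}H_{rk},\qquad c_{r}=\frac{1}{\varepsilon^{2}R},\qquad \varepsilon^{-2}=2K\log(8K^{2}n^{2}).
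\label{universal}
\end{equation}
Redraw the signs until all the weights are nonnegative.

\begin{proposition}
\label{prop: universal}
Suppose that $|s|\leq Kn$ and $Q_{ii}\leq Kw_{i}^{2}$, and that $\E[(\G f)^{2}+\hat v(f)]\leq K\,Pf^{2}/n$ for all $f$. Then each draw of the signs succeeds with probability at least $3/4$. The weights (\ref{universal}) satisfy $\sum_{r}c_{r}(\D_{r}f)^{2}=\hat v(f)$ for every $f$, and they satisfy (\ref{simple}) for every $p$. Consequently, the conclusions of Propositions \ref{prop: main} and \ref{prop: poverty} hold for every loss satisfying (A2) with $b_{n}^{2}n\log n\to0$, and every monotone $\varphi$ as in Proposition \ref{prop: poverty}.
\end{proposition}

The weights depend neither on the study variables nor on the statistic, and there are fewer than $2|s|$ replicates.

\section{Concluding remarks}
\label{sec: conclusion}

We have shown that nonnegative replicate weights that are valid for totals are also valid for quantiles, regression quantiles and related statistics. Apart from regularity of the population, this requires only a second moment bound, a Lindeberg condition, and $\sum_{r}c_{r}=o(n^{1/(p+1)})$. The last restriction is sharp.

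Three points are not settled here. We have not determined the exact threshold under Bernstein's inequality. For $p\geq2$, our counterexample uses weight functions on a continuous population, and we have constructed a finite population design only for $p=1$. Finally, weights that are calibrated or adjusted for nonresponse fit the framework if they remain nonnegative, but (A1) must then be verified for the adjustment in question.

\appendix

\section{Proofs for Section \ref{sec: main}}

For $h>0$, let $\Lambda_{h}=\theta_{0}+(h/\sqrt p)\mathbb{Z}^{p}$. Every point of $\R^{p}$ is within distance $h$ of $\Lambda_{h}$. Because the measures are nonnegative, $\hat P\psi_{\theta}$ and $\hat P_{r}\psi_{\theta}$ are subgradients of the convex functions $\hat Pm_{\theta}$ and $\hat P_{r}m_{\theta}$.

\subsection{Two lemmas on monotone maps}

\begin{lemma}
\label{lem: interp}
Let $g:\R^{p}\to\R^{p}$ and $\theta^{\circ},g^{\circ}\in\R^{p}$ satisfy $(g(\theta)-g^{\circ})'(\theta-\theta^{\circ})\geq0$ for all $\theta$. Let $\ell$ be an affine map whose linear part has norm at most $K$. Then, for every $h>0$,
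\[
|g^{\circ}-\ell(\theta^{\circ})|\leq9Kh+3\max\{|g(\theta)-\ell(\theta)|:\theta\in\Lambda_{h},\ |\theta-\theta^{\circ}|\leq3h\}.
\]
\end{lemma}

\begin{proof}
Let $v=g^{\circ}-\ell(\theta^{\circ})$, and assume $v\neq0$. Choose $\theta\in\Lambda_{h}$ within distance $h$ of $\theta^{\circ}+2hv/|v|$, and put $z=\theta-\theta^{\circ}$. Then $|z|\leq3h$ and $v'z\geq h|v|$. By hypothesis,
\[
v'z\leq\{g(\theta)-\ell(\theta)\}'z+\{\ell(\theta)-\ell(\theta^{\circ})\}'z\leq3h|g(\theta)-\ell(\theta)|+9Kh^{2}.
\]
Divide by $h$.
\end{proof}

The hypothesis holds if $g$ is a subgradient selection of a convex function and $g^{\circ}$ is any subgradient at $\theta^{\circ}$.

\begin{lemma}
\label{lem: local}
Let $f$ be convex on $\R^{p}$ with subgradient selection $g$. Let $\delta\leq\delta_{0}$ and $h=\delta/(20K^{2})$. Suppose that $|g(\theta)-A(\theta-\theta_{0})|\leq3h$ for all $\theta\in\Lambda_{h}\cap B(2\delta)$. Then $f$ attains its minimum over $\Theta$. Every minimizer lies in the interior of $B(\delta)$, and has $0$ as a subgradient.
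\end{lemma}

\begin{proof}
Let $|\theta^{\circ}-\theta_{0}|=\delta$, and let $g^{\circ}$ be any subgradient at $\theta^{\circ}$. Lemma \ref{lem: interp} gives $|g^{\circ}-A(\theta^{\circ}-\theta_{0})|\leq18Kh<\delta/K$. Hence $(g^{\circ})'(\theta^{\circ}-\theta_{0})>0$. So, along each ray from $\theta_{0}$, the function $f$ is strictly increasing from just before the boundary of $B(\delta)$ onward. The minimizers over $\Theta$ are therefore the minimizers over $B(\delta)$, and they are interior points.
\end{proof}

The cardinality of $\Lambda_{h}\cap B(2\delta)$ in Lemma \ref{lem: local} depends only on $K$ and $p$.

\subsection{Proof of Proposition \ref{prop: main}}

Write $\kappa=\kappa_{n}$ and
\[
\tau=(n\kappa)^{-1/2},\qquad \Delta_{r}=\hat\theta_{r}-\hat\theta,\qquad L_{r}=\D_{r}\psi_{\theta_{0}},\qquad e_{r}=|A\Delta_{r}+L_{r}|.
\]
By (A3), $b_{n}=o(\tau)$ and $\tau\leq n^{-1/2}$. By (A1), $n\sum_{r}c_{r}|L_{r}|^{2}=O_{\Pr}(1)$. By (A2), $P|\psi_{\theta}|^{2}$ is bounded on $B(\delta_{0})$, and for $\theta\in B(\delta)$,
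\begin{equation}
|P\psi_{\theta}-A(\theta-\theta_{0})|\leq\delta\omega_{n}(\delta)+2b_{n}.
\label{pop}
\end{equation}
To prove (\ref{rep}) it suffices to show that $n\sum_{r}c_{r}e_{r}^{2}\pto0$. We divide the proof into five steps.

{\bf Step 1} (the full sample estimator). Apply Lemma \ref{lem: local} to $\hat Pm_{\theta}$ with $\delta=M/\sqrt n$. For fixed $M$ and large $n$, (\ref{pop}) is at most $h$ on $B(2\delta)$. By (A1) and Chebyshev's inequality, $|\G\psi_{\theta}|\leq h$ at all the grid points with probability at least $1-C/M^{2}-o(1)$, where $C$ does not depend on $M$. With this probability, the event
\[
\mathcal{E}_{M}=\{\hat\theta\in B(M/\sqrt n)\text{ and }0\text{ is a subgradient of }\hat Pm_{\theta}\text{ at }\hat\theta\}
\]
occurs.

Now fix $\eta\in(0,1/3)$. On $\mathcal{E}_{M}$, apply Lemma \ref{lem: interp} at $\hat\theta$ with $g^{\circ}=0$, $h=\eta/\sqrt n$ and $\ell(\theta)=\G\psi_{\theta_{0}}+A(\theta-\theta_{0})$. The relevant grid points belong to $\Lambda_{h}\cap B((M+1)/\sqrt n)$, a nonrandom set of bounded cardinality. At each of them, $\hat P\psi_{\theta}-\ell(\theta)=o_{\Pr}(n^{-1/2})$ by (A1), (\ref{var}) and (\ref{pop}). Thus $|\ell(\hat\theta)|\leq9K\eta/\sqrt n+o_{\Pr}(n^{-1/2})$ on $\mathcal{E}_{M}$. As $\eta$ and $M$ are arbitrary, the first assertion follows.

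{\bf Step 2} (distant replicates). From now on, fix $\eta\in(0,1/(200K^{2})]$ and $M\geq1$. Then fix $\delta\leq\delta_{0}/9$ so small that $\limsup_{n}\omega_{n}(9\delta)<\eta$. Let $n$ be so large that $\omega_{n}(9\delta)\leq\eta$, $b_{n}\leq\eta\tau$ and $M/\sqrt n\leq\delta$. Put $h=\delta/(20K^{2})$.

Call replicate $r$ {\em regular} if $|\D_{r}\psi_{\theta}|\leq h$ for all $\theta\in\Lambda_{h}\cap B(2\delta)$. With probability tending to one, $|\hat P\psi_{\theta}-A(\theta-\theta_{0})|\leq2h$ on this grid, by (A1) and (\ref{pop}). Lemma \ref{lem: local} then shows that, for every regular $r$, $\hat\theta_{r}\in B(\delta)$ and $0$ is a subgradient of $\hat P_{r}m_{\theta}$ at $\hat\theta_{r}$.

For the other replicates we use $|\Delta_{r}|\leq d_{n}$ and $|L_{r}|^{2}\leq d_{n}^{2}+|L_{r}|^{2}1\{|L_{r}|>h\}$. Condition (A4), applied at each of the finitely many grid points, gives
\begin{equation}
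n\sum_{r\text{ not regular}}c_{r}e_{r}^{2}\pto0 .
\label{irregular}
\end{equation}

{\bf Step 3} (errors on grids at all scales). Let $\mathcal{T}=\{2^{j}\tau:j\geq0,\ 2^{j}\tau\leq4\delta\}$. For $t\in\mathcal{T}$, define the nonrandom grid
\[
\Gamma_{t}=\Lambda_{\eta t}\cap B(M/\sqrt n+2t)\subset B(9\delta),
\]
and put
\begin{align*}
X_{t}&=\max\{|\G(\psi_{\theta}-\psi_{\vartheta})|:\theta,\vartheta\in\Gamma_{t},\ |\theta-\vartheta|\leq2t\},\\
Y_{r,t}&=\max\{|\D_{r}(\psi_{\theta}-\psi_{\theta_{0}})|:\theta\in\Gamma_{t}\}.
\end{align*}
In this step, $C$ and $c$ denote positive constants that depend on $K,p,\eta,M$, but not on $\delta$, $t$ or $n$. Each maximum has at most $CN_{t}$ terms, where $N_{t}=\{1+(t\sqrt n)^{-1}\}^{p}\leq2^{p}\kappa^{p/2}$.

For the pairs in $X_{t}$, (\ref{var}) gives $P|\psi_{\theta}-\psi_{\vartheta}|^{2}\leq3Kt$. Under (A3)(a), Chebyshev's inequality and (A1) yield
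\[
\sum_{t\in\mathcal{T}}\Pr(\{X_{t}>\eta t\}\cap\Omega_{n})\leq C\sum_{t\in\mathcal{T}}\frac{N_{t}}{nt}\leq\frac{C\kappa^{p/2}}{n\tau}=C\Big(\frac{\kappa^{p+1}}{n}\Big)^{1/2}\to0 .
\]
Under (A3)(b), the same sum is at most $C\kappa^{p/2}\sum_{t\in\mathcal{T}}e^{-cnt}$. This tends to zero because $n\tau/\log n\to\infty$. In both cases,
\begin{equation}
\Pr(X_{t}\leq\eta t\text{ for all }t\in\mathcal{T})\to1 .
\label{X}
\end{equation}

Next, bound $Y_{r,t}^{2}$ by the sum of squares over $\Gamma_{t}$, and use (A1) and (\ref{var}). This gives
\[
\E\Big[1_{\Omega_{n}}\sum_{r}c_{r}Y_{r,t}^{2}\Big]\leq CN_{t}(t+n^{-1/2})/n .
\]
Summing the geometric series over $t\leq n^{-1/2}$ and over $t>n^{-1/2}$ separately, we obtain
\begin{equation}
\E\Big[1_{\Omega_{n}}\,n\sum_{t\in\mathcal{T}}\sum_{r}c_{r}Y_{r,t}^{2}\Big]\leq C\{(\kappa^{p}/n)^{1/2}+\delta\}=C\delta+o(1).
\label{Y}
\end{equation}

{\bf Step 4} (a single regular replicate). Work on the intersection of $\Omega_{n}$, $\mathcal{E}_{M}$, the event in Step 2 and the event in (\ref{X}). Let $r$ be regular, so that $|\Delta_{r}|\leq2\delta$. Let $t=t(r)$ be the smallest element of $\mathcal{T}$ with $t\geq|\Delta_{r}|$. Then
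\begin{equation}
t\leq\tau+2|\Delta_{r}|\leq\tau+2K(e_{r}+|L_{r}|).
\label{t}
\end{equation}
Choose $\theta_{1}\in\Lambda_{\eta t}$ within distance $\eta t$ of $\hat\theta$, and set $\ell(\theta)=\hat P\psi_{\theta_{1}}+A(\theta-\theta_{1})$.

Any $\theta\in\Lambda_{\eta t}$ within distance $3\eta t$ of $\hat\theta$ or of $\hat\theta_{r}$ belongs to $\Gamma_{t}$ and satisfies $|\theta-\theta_{1}|\leq2t$. For such $\theta$, (\ref{mean}) gives
\begin{align*}
|\hat P\psi_{\theta}-\ell(\theta)|&\leq X_{t}+2\eta t+b_{n}\leq4\eta t,\\
|\hat P_{r}\psi_{\theta}-\ell(\theta)-L_{r}|&\leq4\eta t+Y_{r,t}.
\end{align*}
Apply Lemma \ref{lem: interp} with mesh $\eta t$ and $g^{\circ}=0$, first to $\hat P\psi_{\theta}$ at $\hat\theta$ and then to $\hat P_{r}\psi_{\theta}$ at $\hat\theta_{r}$. We get
\[
|\ell(\hat\theta)|\leq21K\eta t,\qquad |\ell(\hat\theta_{r})+L_{r}|\leq21K\eta t+3Y_{r,t}.
\]
Since $\ell(\hat\theta_{r})-\ell(\hat\theta)=A\Delta_{r}$, it follows that
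\begin{equation}
e_{r}\leq42K\eta\,t(r)+3Y_{r,t(r)}.
\label{key}
\end{equation}
Substitute (\ref{t}). As $84K^{2}\eta\leq1/2$, the term in $e_{r}$ can be absorbed on the left side, and
\[
e_{r}\leq168K^{2}\eta(\tau+|L_{r}|)+6Y_{r,t(r)}.
\]

{\bf Step 5} (summation). On the event of Step 4 we have $n\tau^{2}\sum_{r}c_{r}\leq1$, and hence
\[
n\sum_{r\text{ regular}}c_{r}e_{r}^{2}\leq3(168K^{2}\eta)^{2}\Big(1+n\sum_{r}c_{r}|L_{r}|^{2}\Big)+108\,n\sum_{t\in\mathcal{T}}\sum_{r}c_{r}Y_{r,t}^{2}.
\]
Let $\epsilon>0$. Choose $\eta$ so that the first term exceeds $\epsilon$ with probability at most $\epsilon+o(1)$, and $M$ so that $\Pr(\mathcal{E}_{M})\geq1-\epsilon-o(1)$. By (\ref{Y}) and Markov's inequality, we can then choose $\delta$ so that the second term exceeds $\epsilon$ with probability at most $\epsilon+o(1)$. Together with (\ref{irregular}), this proves (\ref{rep}). The assertion about $\hat V$ follows from (\ref{rep}) and the Cauchy--Schwarz inequality. \qed

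\subsection{Proof of Proposition \ref{prop: sharp}(i)}

Under $P$, let $x\in\R^{p}$ have an infinitely differentiable density supported in the unit ball, and let $y$ be uniform on $[-1,1]$ and independent of $x$. Take $m_{\theta}=|y-x'\theta|/2$, $\psi_{\theta}=x(1\{y\leq x'\theta\}-1/2)$, $\Theta=\R^{p}$ and $\theta_{0}=0$. For $|\theta|\leq1$ we have $P\psi_{\theta}=A\theta$ with $A=Pxx'/2$, so (A2) holds with $b_{n}=0$.

Choose a bounded even function $\chi$ supported in $[-2,2]$, with $\chi=1$ on $[-1,1]$ and $\int t^{j}\chi(t)dt=0$ for $0\leq j<p$. A suitable even polynomial on $1<|t|\leq2$ achieves this. Put $\lambda=1/(2\|\chi\|_{\infty})$ and $\rho=\{p/(n\kappa_{n})\}^{1/2}$. For $z\in\R^{p}$, define
\[
T_{z}=2x'z\,\mathrm{sgn}(y)1\{|y|>1/2\},\qquad U_{z}=\lambda\chi\Big(\frac{y-x'z}{3\rho}\Big).
\]
Let $\zeta$ be uniform on the cube $[-(3/n)^{1/2},(3/n)^{1/2}]^{p}$, and let $\sigma$ be an independent fair sign. Define
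\[
d\hat P=(1+T_{\zeta}+\sigma U_{\zeta})\,dP,\qquad d\hat P_{r}=d\hat P+T_{z_{r}}\,dP,\qquad c_{r}=\kappa_{n}/(2p),
\]
where $z_{1},\dots,z_{2p}$ are the coordinate vectors multiplied by $\pm\rho$. For large $n$ these measures are nonnegative. Moreover, $\E[\hat Pf]=Pf$ and $\sum_{r}c_{r}z_{r}z_{r}'=I/n$.

{\bf The estimators}. For $|\theta|\leq1/2$, direct integration gives $P(T_{z}\psi_{\theta})=-Az$. Since $\chi$ is even with integral zero, $\int_{-\infty}^{t}\chi=t$ for $|t|\leq1$. Therefore $P(U_{\zeta}\psi_{\theta})=\lambda A(\theta-\zeta)$ when $|\theta-\zeta|\leq3\rho$. On this ball,
\[
\hat P\psi_{\theta}=(1+\sigma\lambda)A(\theta-\zeta),\qquad \hat P_{r}\psi_{\theta}=(1+\sigma\lambda)A(\theta-\zeta)-Az_{r}.
\]
By convexity, the unique minimizers are $\hat\theta=\zeta$ and $\hat\theta_{r}=\zeta+z_{r}/(1+\sigma\lambda)$. Also $\D_{r}\psi_{\theta_{0}}=-Az_{r}$. The stated values of $\Var(\hat\theta)$, $\hat\Sigma$ and $\hat V$ follow.

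{\bf The conditions}. Condition (A4) holds because $\max_{r}|\D_{r}\psi_{\theta}|=O(\rho)$. The bound $|PT_{z}f|^{2}\leq4|z|^{2}Pf^{2}$ verifies (A1) for the replicates and for the term $T_{\zeta}$. It remains to bound $\E[(PU_{\zeta}f)^{2}]$.

Let $k(t)=\int\chi(u)\chi(u+t)du$. This function is bounded and compactly supported, and its moments of order less than $p$ vanish. For $z,\tilde z$ in the cube,
\[
P(U_{z}U_{\tilde z})=\frac{3\rho\lambda^{2}}{2}\,\bar k\Big(\frac{z-\tilde z}{3\rho}\Big),\qquad\text{where } \bar k(v)=Pk(x'v).
\]
For $v\neq0$, let $q_{v}$ be the density of $x'v/|v|$. Its derivatives up to order $p$ are bounded uniformly in $v$. A Taylor expansion of $q_{v}$ at zero gives
\[
\bar k(v)=\frac{1}{|v|}\int k(t)q_{v}(t/|v|)dt=O(|v|^{-p-1}).
\]
As $\bar k$ is also bounded, it is integrable over $\R^{p}$. By Schur's test, the integral operator on the cube with kernel $P(U_{z}U_{\tilde z})$ has norm $O(\rho^{p+1})$. This is the squared norm of the map $f\mapsto(PU_{z}f)_{z}$ from $L^{2}(P)$ to $L^{2}(dz)$. The density of $\zeta$ is $O(n^{p/2})$, so
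\[
\E[(PU_{\zeta}f)^{2}]\leq Cn^{p/2}\rho^{p+1}Pf^{2}\leq\frac{C'Pf^{2}}{(n\kappa_{n}^{p+1})^{1/2}}\leq\frac{C''Pf^{2}}{n}.
\]
This proves (A1). \qed

\subsection{Proof of Proposition \ref{prop: sharp}(ii)}

Let $N=2n$, $\Theta=[0,1]$, $\theta_{0}=1/2$ and $\psi_{\theta}=1\{y\leq\theta\}-1/2$. Then (A2) holds with $A=1$, $\omega_{n}=0$ and $b_{n}=1/N$. Put $k=\lfloor n^{3/4}\rfloor$, $m=\lceil C_{0}n^{1/4}\rceil$ and $l_{0}=(n+1)/2$. The constant $C_{0}$ is chosen below.

{\bf The design}. For each $i\leq n-k$, select one of the units $i$ and $N+1-i$ by a fair coin. Let $W$ be the number of times the lower unit is selected, and put $j=l_{0}-W$. Divide the $2k$ central units into consecutive pairs, numbered $1,\dots,k$. If $m<j\leq k-m$, merge the pairs $j-m,\dots,j+m$ into a block, and select either its lower or its upper $2m+1$ units by a fair coin. From every other central pair, select one unit by a fair coin. All the coins are independent. The sample has size $n$, and $\pi_{i}=1/2$ and $w_{i}=1/n$.

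We have $\G f=n^{-1}\sum_{i}(1\{i\in s\}-1/2)f_{i}$. Given the first $n-k$ coins, the contributions of the central pairs and of the block are independent and have mean zero. All the pairs together contribute at most $Pf^{2}/n$ to $\E[(\G f)^{2}]$. By the Cauchy--Schwarz inequality, the block contributes at most
\[
\frac{4m+2}{4n^{2}}\sum_{i}f_{i}^{2}\,\Pr(i\text{ is in the block})\leq\frac{Cm^{2}}{n^{2}\sqrt n}\sum_{i}f_{i}^{2}=O(Pf^{2}/n),
\]
because the binomial probabilities of $W$ are $O(n^{-1/2})$.

With probability tending to one, $k/3\leq j\leq2k/3$. On this event the block exists, and its sampled units have ranks $l_{0}-m,\dots,l_{0}+m$ in the sample. The sample median is the middle one, so that
\[
\hat\theta-1/2=-(W-\E[W])/n+O(m/n).
\]
Hence $\sqrt n(\hat\theta-\theta_{0})\dto N(0,1/4)$.

{\bf The replicates}. Use the weights $(1+\varepsilon\sigma_{i})/n$ for all $2^{n}$ sign vectors $\sigma$, with $c_{r}=\varepsilon^{-2}2^{-n}$. Then $\sum_{r}c_{r}(\D_{r}f)^{2}=n^{-2}\sum_{i\in s}f_{i}^{2}$. This completes the verification of (A1), and shows that $n\hat\Sigma=1/4$. Also $\sum_{r}c_{r}(\D_{r}\psi_{\theta})^{4}=O(\varepsilon^{2}n^{-2})$, which gives (A4).

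Index the sample by rank, and let $\E_{\sigma}$ and $\Pr_{\sigma}$ refer to a uniformly distributed sign vector. At the $l$-th order statistic, $n\hat P_{r}\psi_{\theta}$ equals
\[
G(l)=\sum_{i=1}^{n}(1+\varepsilon\sigma_{i})(1\{i\leq l\}-1/2).
\]
The increments of $G$ are at least $1-\varepsilon$. Moreover $G(l_{0})=1/2+Z$, where $Z$ is $\varepsilon/2$ times a sum of $n$ independent signs. Let $J$ be the smallest integer that exceeds $(|Z|+1/2)/(1-\varepsilon)$. Then $G(l_{0}-J)<0<G(l_{0}+J)$, so $\hat\theta_{r}$ lies between the order statistics of ranks $l_{0}-J$ and $l_{0}+J$.

If $J\leq m$, both of these are in the block, and $|\hat\theta_{r}-\hat\theta|\leq J/N$. If $m<J\leq k/4$, they belong to the pairs $j\mp J$, and $|\hat\theta_{r}-\hat\theta|\leq(2J+m+1)/N\leq3J/N$. Therefore
\[
n\hat V\leq\frac{n}{\varepsilon^{2}N^{2}}\Big\{\E_{\sigma}[J^{2}]+\frac{9\E_{\sigma}[J^{4}]}{m^{2}}\Big\}+\frac{n}{\varepsilon^{2}}\Pr_{\sigma}(J>k/4).
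\]
The last term tends to zero by Hoeffding's inequality. Put $v=\E_{\sigma}[Z^{2}]=\varepsilon^{2}n/4=\sqrt n/(4c)$. Then $\E_{\sigma}[J^{2}]=v(1+o(1))$ and $\E_{\sigma}[J^{4}]\leq(3+o(1))v^{2}$, while $nv/(\varepsilon^{2}N^{2})=1/16$. Thus
\[
n\hat V\leq\frac{1}{16}\Big(1+\frac{27}{4cC_{0}^{2}}\Big)+o(1),
\]
which is less than $1/8$ for large $n$ if $C_{0}$ is large enough. \qed

\subsection{Proof of Proposition \ref{prop: sharp}(iii)}

Here $P$ is the uniform law, $\Theta=[0,1]$, $A=1$, $b_{n}=0$ and $c_{r}=2/n$. Let $y_{k1}<y_{k2}$ be the values in stratum $k$. Then
\[
\D_{r}f=\frac1n\sum_{k}H_{rk}\{f(y_{k1})-f(y_{k2})\},\qquad \sum_{r}c_{r}(\D_{r}f)^{2}=\frac{1}{n^{2}}\sum_{k}\{f(y_{k1})-f(y_{k2})\}^{2}.
\]
The second expression does not depend on the ordering within strata. Hence (A1)--(A3) hold and $n\hat\Sigma\pto1/4$.

Each row of the Hadamard matrix other than the first sums to zero. So $\E[\D_{r}\psi_{\theta}]=0$ for $r\geq2$, and Hoeffding's inequality gives $\max_{r\geq2}|\D_{r}\psi_{\theta_{n}}|\pto0$. Proposition \ref{prop: main} thus applies to the replicates $r\geq2$.

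The first replicate consists of the stratum minima. For this replicate, $\hat\theta_{1}-\hat\theta\pto1/2-2^{-1/2}$ and $\D_{1}\psi_{\theta_{0}}\pto1/4$. Consequently,
\[
n\hat V\pto\tfrac14+2\{(\tfrac12-2^{-1/2})^{2}-\tfrac1{16}\}=\tfrac{13}{8}-\sqrt2 .
\]
\qed

\section{Proofs for Section \ref{sec: inference}}

\subsection{Proof of Proposition \ref{prop: poverty}}

We keep the notation of the proof of Proposition \ref{prop: main}. The maps $\hat P\varphi_{\theta}$ and $\hat P_{r}\varphi_{\theta}$ are monotone, so Lemma \ref{lem: interp} applies to them with $g^{\circ}=\hat H$ and $g^{\circ}=\hat H_{r}$, respectively.

The second half of Step 1, with $\ell(\theta)=\hat P\varphi_{\theta_{0}}+A_{\varphi}(\theta-\theta_{0})$, gives
\[
\hat H=\hat P\varphi_{\theta_{0}}+A_{\varphi}(\hat\theta-\theta_{0})+o_{\Pr}(n^{-1/2}).
\]
The first assertion follows from the expansion of $\hat\theta$.

Since $n\min_{r}c_{r}\pto\infty$, all replicates are regular with probability tending to one. Define $X_{t}^{\varphi}$ and $Y_{r,t}^{\varphi}$ as in Step 3, with $\varphi$ in place of $\psi$. They satisfy (\ref{X}) and (\ref{Y}) by the same argument. Now repeat the derivation of (\ref{key}) with $\ell(\theta)=\hat P\varphi_{\theta_{1}}+A_{\varphi}(\theta-\theta_{1})$. It yields
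\[
|\hat H_{r}-\hat H-A_{\varphi}\Delta_{r}-\D_{r}\varphi_{\theta_{0}}|\leq42K\eta\,t(r)+3Y^{\varphi}_{r,t(r)}.
\]
By (\ref{t}), $n\sum_{r}c_{r}t(r)^{2}\leq2+8n\sum_{r}c_{r}|\Delta_{r}|^{2}$. The right side does not depend on $\eta$, $M$ or $\delta$, and it is $O_{\Pr}(1)$ by (\ref{rep}). As in Step 5, we conclude that
\[
n\sum_{r}c_{r}|\hat H_{r}-\hat H-A_{\varphi}\Delta_{r}-\D_{r}\varphi_{\theta_{0}}|^{2}\pto0 .
\]
Finally, use (\ref{rep}) to replace $\Delta_{r}$ by $-A^{-1}L_{r}$. \qed

\subsection{Proof of Proposition \ref{prop: universal}}

We have $\sum_{k}S_{ik}^{2}=Q_{ii}\leq Kw_{i}^{2}$. By Hoeffding's inequality, given the sample,
\[
\Pr(w_{i}^{(r)}<0)\leq\exp\{-1/(2K\varepsilon^{2})\}=1/(8K^{2}n^{2}).
\]
There are $|s|R\leq2K^{2}n^{2}$ weights, so a draw fails with probability at most $1/4$.

The columns of the Hadamard matrix are orthogonal. Hence, for any signs,
\[
\sum_{r}c_{r}(\D_{r}f)^{2}=\frac1R\sum_{r}\Big\{\sum_{k}\sigma_{k}H_{rk}\sum_{i\in s}S_{ik}f_{i}\Big\}^{2}=\sum_{k}\Big(\sum_{i\in s}S_{ik}f_{i}\Big)^{2}=\hat v(f),
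\]
and (A1) holds. Lastly, $\sum_{r}c_{r}=\varepsilon^{-2}=O(\log n)$ and $nc_{r}\geq\varepsilon^{-2}/(2K)\to\infty$. This gives (\ref{simple}), and therefore (A3)(a) and (A4). \qed

\begin{thebibliography}{99}

\bibitem[Antal and Till\'e(2011)]{AT11}
Antal, E. and Till\'e, Y. (2011). A direct bootstrap method for complex sampling designs from a finite population. {\em J. Amer. Statist. Assoc.} 106, 534--543.

\bibitem[Beaumont and Patak(2012)]{BP12}
Beaumont, J.-F. and Patak, Z. (2012). On the generalized bootstrap for sample surveys with special attention to Poisson sampling. {\em Int. Statist. Rev.} 80, 127--148.

\bibitem[Cheng(2015)]{C15}
Cheng, G. (2015). Moment consistency of the exchangeably weighted bootstrap for semiparametric M-estimation. {\em Scand. J. Statist.} 42, 665--684.

\bibitem[Conti and Marella(2015)]{CM15}
Conti, P. L. and Marella, D. (2015). Inference for quantiles of a finite population: asymptotic versus resampling results. {\em Scand. J. Statist.} 42, 545--561.

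\bibitem[Efron(1982)]{E82}
Efron, B. (1982). {\em The Jackknife, the Bootstrap and Other Resampling Plans}. SIAM, Philadelphia.

\bibitem[Fay(1984)]{F84}
Fay, R. E. (1984). Some properties of estimates of variance based on replication methods. {\em Proc. Survey Research Methods Section, Amer. Statist. Assoc.}, 495--500.

\bibitem[Fay(1989)]{F89}
Fay, R. E. (1989). Theory and application of replicate weighting for variance calculations. {\em Proc. Survey Research Methods Section, Amer. Statist. Assoc.}, 212--217.

\bibitem[Galvao and Kato(2014)]{GK14}
Galvao, A. F. and Kato, K. (2014). Estimation and inference for linear panel data models under misspecification when both $n$ and $T$ are large. {\em J. Bus. Econom. Statist.} 32, 285--309.

\bibitem[Hagemann(2017)]{H17}
Hagemann, A. (2017). Cluster-robust bootstrap inference in quantile regression models. {\em J. Amer. Statist. Assoc.} 112, 446--456.

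\bibitem[Hahn and Liao(2021)]{HL21}
Hahn, J. and Liao, Z. (2021). Bootstrap standard error estimates and inference. {\em Econometrica} 89, 1963--1977.

\bibitem[Hjort and Pollard(1993)]{HP93}
Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Research report, University of Oslo.

\bibitem[Joag-Dev and Proschan(1983)]{JP83}
Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. {\em Ann. Statist.} 11, 286--295.

\bibitem[Kato(2011)]{K11}
Kato, K. (2011). A note on moment convergence of bootstrap M-estimators. {\em Statist. Decisions} 28, 51--61.

\bibitem[Krewski and Rao(1981)]{KR81}
Krewski, D. and Rao, J. N. K. (1981). Inference from stratified samples: properties of the linearization, jackknife and balanced repeated replication methods. {\em Ann. Statist.} 9, 1010--1019.

\bibitem[Mashreghi et al.(2016)]{MHL16}
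Mashreghi, Z., Haziza, D. and L\'eger, C. (2016). A survey of bootstrap methods in finite population sampling. {\em Statist. Surv.} 10, 1--52.

\bibitem[McNealis and L\'eger(2024)]{ML24}
McNealis, V. and L\'eger, C. (2024). Smoothed pseudo-population bootstrap methods with applications to finite population quantiles. arXiv:2410.07996.

\bibitem[Pollard(1991)]{P91}
Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. {\em Econometric Theory} 7, 186--199.

\bibitem[Rao and Shao(1999)]{RS99}
Rao, J. N. K. and Shao, J. (1999). Modified balanced repeated replication for complex survey data. {\em Biometrika} 86, 403--415.

\bibitem[Shao and Chen(1998)]{SC98}
Shao, J. and Chen, Y. (1998). Bootstrapping sample quantiles based on complex survey data under hot deck imputation. {\em Statist. Sinica} 8, 1071--1085.

\bibitem[Shao and Rao(1994)]{SR94}
Shao, J. and Rao, J. N. K. (1994). Standard errors for low income proportions estimated from stratified multi-stage samples. {\em Sankhy\=a B} 55, 393--414.

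\bibitem[Shao and Wu(1989)]{SW89}
Shao, J. and Wu, C. F. J. (1989). A general theory for jackknife variance estimation. {\em Ann. Statist.} 17, 1176--1197.

\bibitem[Shao and Wu(1992)]{SW92}
Shao, J. and Wu, C. F. J. (1992). Asymptotic properties of the balanced repeated replication method for sample quantiles. {\em Ann. Statist.} 20, 1571--1593.

\bibitem[Wang and Opsomer(2011)]{WO11}
Wang, J. C. and Opsomer, J. D. (2011). On asymptotic normality and variance estimation for nondifferentiable survey estimators. {\em Biometrika} 98, 91--106.

\bibitem[Yang and Kim(2017)]{YK17}
Yang, S. and Kim, J. K. (2017). Nearest neighbor imputation for general parameter estimation in survey sampling. arXiv:1707.00974.

\end{thebibliography}

\end{document}
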